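\documentclass{amsart}
\usepackage{amssymb,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\CP}{\mathbb{CP}^2}

\begin{document}

\title{Surgeries between lens spaces of type $L(n,1)$ and the surgery exact triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wu and Yang determined, up to four undecided pairs, which lens spaces $L(n,1)$ and $L(s,1)$ are related by a distance one surgery. We give a short proof of their theorem that uses no knot Floer homology. It rests on a convexity inequality for $d$-invariants, which we read off from the surgery exact triangle. In a separate final section we rule out the four undecided pairs.
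\end{abstract}

\maketitle

\section{Introduction}

Which lens spaces are related by Dehn surgery on a knot? Greene \cite{Greene} answered this when one of the two is $S^3$. In general, the difficult surgeries are those of \emph{distance one}, whose slope meets the meridian once. The spaces $L(n,1)$ have received particular attention because they are the double branched covers of the torus links $T(2,n)$. A band surgery between two such links, which models recombination of circular DNA, lifts to a distance one surgery between the covers.

Lidman, Moore and Vazquez \cite{LMV} treated surgeries on $L(3,1)$, and Wu and Yang \cite{WY21} studied $L(p,1)$ for $p$ prime. Wu and Yang then proved the following theorem for all $n$. Our main purpose is to give a short proof of it.

\begin{theorem}[{\cite[Theorem 1.1]{WY25}}]\label{main}
Let $n\geq |s|>0$, and suppose that a distance one surgery on some knot in $L(n,1)$ produces $L(s,1)$. Then one of the following holds:
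\begin{itemize}
\item[(1)] $s\in\{1,\,-1,\,n,\,n-1,\,n-4\}$;
\item[(2)--(5)] $(n,s)$ is $(3,-2)$, $(5,-5)$, $(6,-2)$ or $(6,-3)$;
\item[(6)--(9)] $(n,s)$ is $(9,-5)$, $(9,-9)$, $(10,-10)$ or $(14,-10)$.
\end{itemize}
\end{theorem}

Cases (1)--(5) all come from band surgeries \cite[Remark 1.2 and Figure 1]{WY25}, while cases (6)--(9) were left undecided. We settle them by additional arguments, which play no part in the proof of Theorem \ref{main}.

\begin{theorem}\label{extra}
Cases \textup{(6)--(9)} do not occur.
\end{theorem}

\begin{corollary}\label{complete}
For $n\geq|s|>0$, a distance one surgery from $L(n,1)$ to $L(s,1)$ exists exactly in cases \textup{(1)--(5)}. The same is true of band surgeries between the unoriented links $T(2,n)$ and $T(2,s)$. In particular, $s=-n$ is possible exactly for $n=1,2,5$.
\end{corollary}

\begin{remark}
A band surgery with $s=-n$ is called chirally cosmetic. The example with $n=5$ is due to Zekovi\'c \cite{Zek}. Moore and Vazquez \cite{MV} excluded the other odd square-free $n>1$, and Livingston \cite{Liv} all remaining odd $n$ except $9$. The exclusion of $T(2,9)$ is stated in preprints of Yang \cite{Yang} and Ito \cite{Ito}, the second of which carries an erratum, but the later paper \cite{WY25} lists this case as open. We use none of these obstructions.
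\end{remark}

The proof in \cite{WY25} derives a surgery formula from the knot Floer mapping cone; see \cite{Wang} for a further application of that formula. It then works through six cases, using Casson--Walker invariants, the classification of Seifert fibered $L$-spaces, a theorem of Lin from $\mathrm{Pin}(2)$-monopole Floer homology, genus detection, and the results of \cite{LMV,MV}. Our proof needs only the exact triangle, the basic properties of $d$-invariants and the linking form.

To describe it, let $Z\colon A\to B$ be a positive definite cobordism between $L$-spaces that is built from $2$-handles. The \emph{defect} of $\fs\in\Spinc(Z)$ is
\begin{equation}\label{defect}
\delta(Z,\fs)=\frac{c_1(\fs)^2-b_2(Z)}{8}-\frac{d(B,\fs|_B)-d(A,\fs|_A)}{2}.
\end{equation}
Our main tool says that the defect is almost convex.

\begin{theorem}\label{convex}
Let $W$ be a positive definite cobordism between $L$-spaces with a single $2$-handle, and let $\kappa\in H^2(W)$ be dual to the core of the handle. Given $\fs\in\Spinc(W)$, put $f(j)=\delta(W,\fs+j\kappa)$. Then
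\[
f(j+1)-f(j)\ \geq\ f(i+1)-f(i)-1\qquad\text{for all integers } i<j.
\]
\end{theorem}

The idea of using the exact triangle to find $\Spinc$ structures of defect zero is due to Ozsv\'ath and Szab\'o \cite[Proposition 2.6]{OSu}, and turning such structures into lattice inequalities is central to Greene's work \cite{Greene}. Theorem \ref{convex} takes the place of the monotonicity of the invariants $V_\xi$ and of the $L$-space surgery criterion in \cite{WY25}. From that paper we keep the homological set-up, and the plan of finding the exceptional pairs by evaluating an integer defect at a self-conjugate $\Spinc$ structure.

\subsection*{Organization}
Sections \ref{homological} and \ref{floer} collect the homological and Floer-theoretic background. Theorem \ref{convex} is proved in Section \ref{inequality}, and Theorem \ref{main} in Section \ref{proof}. Section \ref{remaining} contains the proof of Theorem \ref{extra}.

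\section{Homological preliminaries}\label{homological}

We write $L(p,q)$ for $p/q$-surgery on the unknot, so that $L(-n,1)=-L(n,1)$. The order of $H_1(A)$ is written $|A|$.

Throughout, $n\geq|s|>0$, and $Y'=L(s,1)$ is a distance one surgery on a knot $K$ in $Y=L(n,1)$. Present $Y$ as $n$-surgery on an unknot $U$, with $K\subset S^3-U$. After sliding $K$ over $U$ and choosing its orientation, we may assume that $k=\mathrm{lk}(K,U)$ satisfies $0\leq k\leq n/2$. The surgery slope is an integer framing $m$. Let $D$ be the trace of the surgery on $U$, let $W\colon Y\to Y'$ be the trace of the surgery on $K$, and put $X=D\cup W$. The two handles give a basis $u,v$ of $H_2(X)$, and
\begin{equation}\label{form}
u\cdot u=n,\qquad u\cdot v=k,\qquad v\cdot v=m,\qquad |s|=|mn-k^2|.
\end{equation}

\subsection{Surgery cobordisms}\label{cobordisms}
More generally, let $W\colon A\to B$ be the trace of a distance one surgery between rational homology spheres. Its \emph{core class} $\kappa\in H^2(W)$ is the Poincar\'e dual of the core of the handle, regarded as a disk with boundary in $A$ and given either orientation. Every $\Spinc$ structure on $B$ extends over $W$. If $\fs$ is one extension, then the extensions are the $\fs+j\kappa$ with $j\in\Z$.

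We have $\kappa^2=\pm|B|/|A|$, and we call $W$ \emph{positive} or \emph{negative} according to the sign. For $W\colon Y\to Y'$ this square is $m-k^2/n$. Read upside down, $W$ is the trace of the dual surgery from $-B$ to $-A$. The sign is unchanged, and the core and cocore are exchanged.

Suppose that $W$ is positive. Increase the framing by one, and let $W_1\colon A\to C$ be the trace of the new surgery. Let $W_2\colon C\to B$ be the trace of $+1$-surgery on a meridian of the knot. Blowing down this meridian shows that
\[
W_1\cup_C W_2=W\#\CP .
\]
The exceptional sphere $E$ is the union of the cocore of $W_1$ and the core of $W_2$. Hence $\varepsilon=PD[E]$ restricts to the core class of $W_2$, and to the core class of $W_1$ read upside down. Orient $E$ so that the core of $W_1$ is dual to $\kappa-\varepsilon$. Then
\begin{equation}\label{support}
\kappa-\varepsilon\ \text{ is zero on $W_2$ and nonzero on $W_1$.}
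\end{equation}
Both $W_1$ and $W_2$ are positive, and $(\kappa-\varepsilon)^2=\kappa^2+1$ gives $|C|=|A|+|B|$.

For $W\colon Y\to Y'$ we put $X_1=D\cup W_1$. The group $H_2(X_1)$ has basis $u$ and $v_1=v-[E]$, with $u\cdot v_1=k$ and $v_1\cdot v_1=m+1$.

\subsection{Linking form}
Up to an overall sign convention, the linking form of an integral surgery is given on meridians by the inverse of the linking matrix. So the meridian of $U$ has self-linking $m/(mn-k^2)$ in $Y'$, while every self-linking in $L(s,1)$ has the form $a^2/s$. If $mn-k^2>0$, it follows that
\begin{equation}\label{linking}
\mathrm{sign}(s)\cdot m\ \text{ is a square modulo } |s|.
\end{equation}

\section{Preliminaries in Heegaard Floer homology}\label{floer}

We work over $\mathbb{F}=\Z/2\Z$. For an $L$-space $A$, each group $\HF(A,\ft)$ is a copy of $\mathbb F$ in degree $d(A,\ft)$. Lens spaces are $L$-spaces.

\subsection{$d$-invariants and defects}
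Let $Z\colon A\to B$ be as in \eqref{defect}; we regard $D$, $X$ and $X_1$ as cobordisms from $S^3$. Then $-Z$ is a negative definite cobordism from $B$ to $A$. In each $\Spinc$ structure $\fs$ it induces maps of degree $(b_2(Z)-c_1(\fs)^2)/4$, the square being taken in $Z$, and the map on $HF^\infty$ is an isomorphism \cite[proof of Theorem 9.6]{OS}. Comparing degrees gives two facts:
\begin{itemize}
\item $\delta(Z,\fs)$ is a non-negative integer;
\item the map $\HF(B,\fs|_B)\to\HF(A,\fs|_A)$ vanishes unless $\delta(Z,\fs)=0$.
\end{itemize}
We call $\fs$ \emph{sharp} if $\delta(Z,\fs)=0$. The defect is additive under composition. It is unchanged by conjugation and by reading $Z$ upside down.

For $z\in H_2(Z)$, the structures $\fs$ and $\fs\pm PD[z]$ agree on $\partial Z$, so
\begin{equation}\label{shift}
\delta(Z,\fs\pm PD[z])=\delta(Z,\fs)+\tfrac12\bigl(z\cdot z\pm\langle c_1(\fs),z\rangle\bigr).
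\end{equation}
Since the left side is non-negative,
\begin{equation}\label{short}
|\langle c_1(\fs),z\rangle|\leq z\cdot z\qquad\text{whenever $\fs$ is sharp.}
\end{equation}

The formula for $d(L(n,1))$ in \cite[Proposition 4.8]{OS} says that a $\Spinc$ structure on $D$ is sharp when $x=\langle c_1,u\rangle$ satisfies $|x|\leq n$. Thus the $d$-invariants of $L(n,1)$ are the numbers $(x^2/n-1)/4$ with $|x|\leq n$ and $x\equiv n\pmod 2$. They lie between $-1/4$ and $(n-1)/4$. At a self-conjugate structure we have $x=0$ or $x=\pm n$, and the value is $-1/4$ or $(n-1)/4$.

\subsection{The exact triangle}

\begin{lemma}\label{triangle}
Let $W\colon A\to B$ be a positive surgery cobordism between $L$-spaces, and define $W_1$, $W_2$ and $C$ as in Section \ref{cobordisms}. Then $C$ is an $L$-space, and:
\begin{enumerate}
\item every $\Spinc$ structure on $B$ has a sharp extension over $W_2$;
\item every $\ft\in\Spinc(A)$ has a sharp extension $\fr(\ft)$ over $W_1$, and these can be chosen so that $\ft\mapsto\fr(\ft)|_C$ is injective.
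\end{enumerate}
\end{lemma}

\begin{proof}
The surgery exact triangle \cite[Theorem 2.2]{OSu} reads
\[
\cdots\longrightarrow\HF(A)\longrightarrow\HF(B)\xrightarrow{\ F_2\ }\HF(C)\xrightarrow{\ F_1\ }\HF(A)\longrightarrow\cdots,
\]
where $F_i$ is the sum of the maps induced by $-W_i$ over all $\Spinc$ structures. We have $\dim\HF(C)\geq|C|=|A|+|B|$. So $C$ is an $L$-space, $F_2$ is injective and $F_1$ is surjective.

Write $F_1$ and $F_2$ as matrices in the bases indexed by $\Spinc$ structures. A nonzero entry requires a sharp structure with the corresponding restrictions to the two ends. No column of $F_2$ is zero, which gives (1). Some $|A|\times|A|$ minor of $F_1$ is nonzero, and a nonzero term in its expansion gives (2).
\end{proof}

\section{The convexity inequality}\label{inequality}

Let $W\colon A\to B$ be as in Lemma \ref{triangle}. For $\fs\in\Spinc(W)$ and $e\in\Z$, let $\fs_e$ be the $\Spinc$ structure on $W\#\CP$ that agrees with $\fs$ on $W$ and has $\langle c_1(\fs_e),[E]\rangle=2e+1$. Thus $\fs_e=\fs_0+e\varepsilon$. As $e$ varies, $\fs_e$ restricts to every extension of $\fs|_A$ over $W_1$, and to every extension of $\fs|_B$ over $W_2$. Put
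\[
P(e)=\delta(W_1,\fs_e),\qquad Q(e)=\delta(W_2,\fs_e).
\]
By additivity of the defect,
\begin{equation}\label{split}
P(e)+Q(e)=\delta(W,\fs)+\tfrac12e(e+1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{convex}]
By \eqref{support}, the structures $(\fs+j\kappa)_e$ and $\fs_{e+j}$ agree on $W_2$. So \eqref{split}, applied to $\fs+j\kappa$, gives
\begin{equation}\label{envelope}
f(j)\geq Q(e+j)-\tfrac12e(e+1)\qquad\text{for all } j,e,
\end{equation}
with equality when $(\fs+j\kappa)_e$ is sharp on $W_1$. Let $\ft_j=(\fs+j\kappa)|_A$, and let $e_j$ be the value of $e$ for which $(\fs+j\kappa)_e$ restricts to $\fr(\ft_j)$. Then \eqref{envelope} is an equality at $(j,e_j)$. Subtract this equality from \eqref{envelope} at $(j+1,e_j-1)$ and at $(j-1,e_j+1)$. The results are $f(j+1)-f(j)\geq e_j$ and $f(j-1)-f(j)\geq-e_j-1$. Hence
\[
e_j\leq f(j+1)-f(j)\leq e_{j+1}+1\qquad\text{for all } j.
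\]

If $e_{j+1}=e_j-1$, then $\fr(\ft_{j+1})=\fr(\ft_j)+(\kappa-\varepsilon)$. By \eqref{support} these two structures would be distinct and agree on $C$, contrary to Lemma \ref{triangle}(2). So the sequence $e_j$ is non-decreasing, and for $i<j$ we get
\[
f(i+1)-f(i)\leq e_{i+1}+1\leq e_j+1\leq f(j+1)-f(j)+1. \qedhere
\]
\end{proof}

\begin{corollary}\label{symmetric}
In Theorem \ref{convex}, suppose that $f(j)=f(h-j)$ for some integer $h$ and all $j$. Then $f$ attains its minimum at $\lfloor h/2\rfloor$ and $\lceil h/2\rceil$.
\end{corollary}

\begin{proof}
For $j\geq h/2$, take $i=h-1-j$. The theorem gives $2(f(j+1)-f(j))\geq-1$. As $f$ takes integer values, $f(j+1)\geq f(j)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We return to $W\colon Y\to Y'$. There are three cases: $W$ is negative, $W$ is positive and $m\geq 2$, or $W$ is positive and $m=1$.

\subsection{Case (A): $W$ is negative}

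\begin{proposition}\label{caseA}
If $mn-k^2<0$, then $s=\pm1$, or $s=n$, or $(n,s)=(2,-2)$.
\end{proposition}

\begin{proof}
Here $-W$ is a positive cobordism from $Y'$ to $Y$, whose core class has $\kappa^2=n/|s|$. Extend the $\Spinc$ structure on $Y$ with $d=(n-1)/4$ to a structure $\fs$ on $-W$. Adding $\kappa$ to $\fs$ changes $c_1(\fs)$ by $2\kappa$, and $\kappa$ spans $H^2(W;\mathbb Q)$, so we can arrange that $c_1(\fs)^2\leq\kappa^2$. Now $\delta(-W,\fs)\geq0$ gives
\[
\frac{n(|s|-1)}{|s|}\leq 4\,d(Y',\fs|_{Y'}).
\]
If $s\geq2$, the right side is at most $s-1$, so $s=n$. If $s\leq-2$, the right side is at most $1$ and the left side is at least $n/2$, so $(n,s)=(2,-2)$.
\end{proof}

\subsection{Case (B): $W$ is positive and $m\geq2$}
The following bound serves for both of the positive cases.

\begin{lemma}\label{winding}
If $mn-k^2>0$, then $k\leq m+1$.
\end{lemma}

\begin{proof}
The structure on $D$ with $\langle c_1,u\rangle=n$ is sharp. By Lemma \ref{triangle}(2) it extends to a sharp structure on $X_1$. Then \eqref{short} gives
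\[
n=\langle c_1,v_1\rangle+\langle c_1,u-v_1\rangle\leq(m+1)+(n-2k+m+1). \qedhere
\]
\end{proof}

\begin{proposition}\label{caseB}
If $mn-k^2>0$ and $m\geq2$, then $(n,s)$ is $(6,-3)$, $(8,7)$ or $(9,-9)$.
\end{proposition}

\begin{proof}
From $|s|\leq n$ and $k\leq n/2$ we get $(m-1)n\leq k^2\leq kn/2$. With Lemma \ref{winding} this gives $2m-2\leq k\leq m+1$, and also $2k\leq n\leq k^2/(m-1)$. There are six solutions, and we apply \eqref{linking} to each:
\[
\begin{array}{c|cccccc}
(m,k,n)&(2,2,4)&(2,3,6)&(2,3,7)&(2,3,8)&(2,3,9)&(3,4,8)\\ \hline
|s|&4&3&5&7&9&8\\
s\text{ allowed by \eqref{linking}}&\text{none}&-3&\text{none}&7&-9&\text{none}
\end{array}
\]
This leaves the three stated pairs.
\end{proof}

\subsection{Case (C): $W$ is positive and $m=1$}
By Lemma \ref{winding} we have $k\in\{0,1,2\}$. Put $t=|s|=n-k^2$. If $s>0$, then $s$ is $n$, $n-1$ or $n-4$. It remains to treat $s=-t$.

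\begin{proposition}\label{caseC}
If $s=-t$, then either $t\in\{1,2\}$, or $k\in\{0,2\}$ and $t\in\{5,10\}$.
\end{proposition}

\begin{proof}
The classes $w=u-kv$ and $v$ form an orthogonal basis of $H_2(X)$, with squares $t$ and $1$. So $w+v$ is characteristic. Let $\fs$ be the $\Spinc$ structure on the simply connected manifold $X$ with $c_1(\fs)=PD[w+v]$, and put $N=\delta(X,\fs)$. Since $c_1(\fs)$ vanishes on $Y'=-L(t,1)$, the restriction $\fs|_{Y'}$ is self-conjugate, and its $d$-invariant is $-(t-1)/4$ or $1/4$. As $c_1(\fs)^2=t+1$, formula \eqref{defect} gives
\[
t=4N+1\qquad\text{or}\qquad t=8N+2.
\]
It therefore suffices to prove that $N\leq1$, and that $N=0$ when $k=1$.

Define $\fs_e$ on $X\#\CP$, and the functions $P$ and $Q$, as in Section \ref{inequality}. Then
\[
c_1(\fs_e)=PD[w+v+(2e+1)E],\qquad\langle c_1(\fs_e),u\rangle=t+k,\qquad\langle c_1(\fs_e),v_1\rangle=-2e.
\]
Since $0\leq t+k\leq n$, the restriction of $\fs$ to $D$ is sharp. Hence $\delta(W,\fs)=N$ and $P(e)=\delta(X_1,\fs_e)$.

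\medskip\noindent
\textit{Step 1: $N=Q(-1)$ or $N=Q(0)$.}
By \eqref{split}, it is enough to show that $P$ vanishes at $-1$ or at $0$. By Lemma \ref{triangle}(2), $P(e)=0$ for some $e$, and \eqref{short} with $z=v_1$ gives $|e|\leq1$. Suppose that $e=1$. Then \eqref{short} with $z=u-v_1$ reads $t+k+2\leq n-2k+2$. This says that $3k\leq k^2$, so $k=0$. In that case $\fs_{-1}=\fs_1+PD[v_1]$ on $X_1$, as one sees by evaluating Chern classes on $u$ and $v_1$. So $P(-1)=P(1)=0$ by \eqref{shift}.

\medskip\noindent
\textit{Step 2: $Q(e)=Q(k-2-e)$, and $Q$ vanishes at $\lfloor k/2\rfloor-1$ and $\lceil k/2\rceil-1$.}
We have
\[
c_1(\fs_e)+c_1(\fs_{k-2-e})=2\,PD[u+(1-k)v_1].
\]
So $\fs_{k-2-e}$ differs from the conjugate of $\fs_e$ by the dual of a class in $H_2(X_1)$, and such a dual vanishes on $W_2$. This proves the symmetry. The minimum of $Q$ is $0$ by Lemma \ref{triangle}(1), and Corollary \ref{symmetric}, applied to $W_2$, locates it.

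\medskip\noindent
\textit{Step 3: the bound on $N$.}
If $k=1$, then $Q(-1)=Q(0)=0$, so $N=0$. Otherwise put $a=k/2-1\in\{-1,0\}$, so that $Q(a)=0$ and $Q(a-1)=Q(a+1)$. Theorem \ref{convex}, applied to $W_1$ read upside down, gives
\[
P(a+1)-2P(a)+P(a-1)\geq-1.
\]
By \eqref{split}, the second difference of $P+Q$ is $1$. Hence $Q(a+1)+Q(a-1)\leq2$, and so $Q(a\pm1)\leq1$. Thus $Q(-1)$ and $Q(0)$ are both at most $1$, and $N\leq1$.
\end{proof}

Since $n=t+k^2$, Proposition \ref{caseC} leaves $s=-1$ and the pairs
\[
(2,-2),\quad(3,-2),\quad(6,-2),\quad(5,-5),\quad(9,-5),\quad(10,-10),\quad(14,-10).
\]
The pairs $(2,-2)$ and $(8,7)$ belong to case (1) of Theorem \ref{main}. So every pair found in Cases (A)--(C) is on the list, and Theorem \ref{main} is proved. \qed

\section{The four remaining pairs}\label{remaining}

Theorem \ref{extra} follows from the two propositions of this section.

\subsection{Casson--Gordon invariants}
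Livingston \cite{Liv} applied these invariants to a M\"obius band bounded by $T(2,n)\#T(2,n)$. Applying them directly to $W$ gives a bound that excludes cases (7)--(9).

Casson and Gordon \cite{CG} assign a number $\sigma(A,\chi)$ to a closed oriented $3$-manifold $A$ with a surjection $\chi\colon H_1(A)\to\Z_p$. It changes sign with the orientation. If $\chi$ is defined on a cobordism $W$, then the values at the two ends differ by $\pm(\mathrm{sign}^\chi W-\mathrm{sign}\,W)$, where $\mathrm{sign}^\chi W$ is the signature of the intersection form on $H_2(W;\mathbb C_\chi)$. If $\chi$ sends the meridian of $U$ to $r$ with $0<r<p$, then
\[
\sigma(L(n,1),\chi)=1-\frac{2nr(p-r)}{p^2}
\]
by \cite[Lemma 3.1]{CG}; see also \cite[Section 4]{Liv}.

\begin{proposition}
If $s<0$ and some $p\in\{2,3\}$ divides both $n$ and $s$, then $n+|s|\leq9$.
\end{proposition}

\begin{proof}
By \eqref{form}, $p$ divides $k$. So there is a surjection $\chi$ from $H_1(W)=\Z_n/\langle k\rangle$ to $\Z_p$. It remains surjective on both ends, since $W$ is built from either end by adding one $2$-handle. The $p$-fold cover of $Y$ is a rational homology sphere, so $H_2(Y;\mathbb C_\chi)=0$ and $\dim H_2(W;\mathbb C_\chi)\leq1$. Hence $|\sigma(Y',\chi)-\sigma(Y,\chi)|\leq2$. For $p\in\{2,3\}$ we always have $r(p-r)=p-1$, and so
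\[
\frac{2(p-1)(n+|s|)}{p^2}-2\leq2.
\]
Therefore $n+|s|\leq2p^2/(p-1)\leq9$.
\end{proof}

\subsection{Contact structures}
For case (6) we use the tight contact structure carried by a knot with a positive $L$-space surgery. Tange \cite{Tange} used such structures to obstruct surgeries, and Hedden and Plamenevskaya \cite{HP} studied them for knots in lens spaces. We need the following published results.

Let $M$ be an irreducible $3$-manifold with torus boundary, with $H_1(M)=\Z\langle x\rangle$, and with two $L$-space fillings. Normalize its Alexander polynomial so that $\Delta(1)=1$ and $\Delta(T)/(1-T)=\sum_{i\geq0}a_iT^i$ with $a_0\neq0$.
\begin{itemize}
\item[(a)] Every $a_i$ is $0$ or $1$, and $M$ fibers over the circle \cite[Propositions 1.3, 1.4 and Corollary 2.3]{RR}.
\item[(b)] The $L$-space slopes of $M$ form an interval. If $a_i=0$ for some $i>0$, then no slope homologous to $ix$ lies in the interior of this interval \cite[Theorem 1.6]{RR}.
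\item[(c)] If a knot in an $L$-space $A$ has a positive $L$-space surgery, then its knot Floer homology consists of positive chains \cite[Theorem 2.2]{GLV}. In particular, each $\HF(A,\ft)$ is generated by the element of highest Alexander grading in the corresponding chain.
\item[(d)] For a rationally fibered knot in $A$, the lowest filtered subcomplex of $\widehat{CF}(-A)$ has homology $\mathbb F$. Its generator maps to the contact invariant of the supported contact structure \cite[Theorem 1.1]{HP}, and that structure is tight if the invariant is nonzero.
\item[(e)] For $n>1$, the space $L(n,1)$ bounds the linear plumbing of $n-1$ spheres of square $-2$. It has a unique tight contact structure, whose Euler class is zero \cite{Giroux,Honda}.
\end{itemize}

\begin{proposition}
There is no distance one surgery from $L(9,1)$ to $L(-5,1)$.
\end{proposition}

\begin{proof}
Suppose there is one. By Proposition \ref{caseA}, $W$ is positive, so $9m-k^2=5$ and $k$ is prime to $9$. The exterior $M$ of $K$ therefore has $H_1(M)=\Z$. It is irreducible, because $K$ does not lie in a ball. By (a), $M$ fibers, with fiber $F$ of some genus $g$. The map $H_1(\partial M)\to H_1(M)$ is onto, so $\partial F$ is connected. Orient $F$ so that $\partial F$ winds positively along $K$, and choose the generator $x$ with $x\cdot F=1$. The meridian $\alpha$ of $K$ is homologous to $9x$. The framing curve $\beta$, oriented parallel to $K$, has rational linking number $m-k^2/9=5/9$ with $K$, so it is homologous to $5x$.

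Let $\xi$ be the contact structure on $Y$ supported by this fibration. By (c), projection to the top Alexander grading is nonzero on $\HF(Y)$. By duality and (d), $\xi$ is tight. So $e(\xi)=0$ by (e).

We can also compute $e(\xi)$ directly. Up to homotopy, $\xi$ is tangent to the fibers on $M$, and near $K$ it contains the radial vector field. This field vanishes along $K$ with index $+1$. It is transverse to $\partial F$ in $F$, so the obstruction to extending it over $M$ is dual to $\chi(F)x$. Hence
\[
PD[e(\xi)]=[K]+(1-2g)x=(6-2g)x\quad\text{in } H_1(Y)=\Z_9\langle x\rangle,
\]
and $2g-1\equiv5\pmod9$. Read upside down, $W$ is a positive cobordism from $L(5,1)$ to $L(-9,1)$, with knot exterior $-M$. The same argument then gives $2g-1\equiv9\pmod5$. So $2g-1=14+45j$ for some $j\geq0$.

The polynomial $\Delta$ is symmetric of degree $2g$, with $\Delta(0)=a_0=1$. Hence $a_{2g-1}=\Delta(1)-1=0$. The interval of $L$-space slopes contains $\alpha$ and $\beta$, but not the rational longitude $5\alpha-9\beta$. So the slope $\alpha+(1+9j)\beta$ lies in its interior. This slope is homologous to $(2g-1)x$, which contradicts (b).
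\end{proof}

\end{document}
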